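\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Hardy Algebras, the Shift Endomorphism and Nevanlinna-Pick Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a $W^{\ast}$-correspondence over a von Neumann algebra $M$. We give
a short proof of the Nevanlinna-Pick theorem of Muhly and Solel for the Hardy
algebra $H^{\infty}(E)$, including its tangential form and its refinement for
subalgebras of $M$. By Douglas's lemma, the Pick condition says that a certain
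linear equation has a contractive solution on the Fock space. The same lemma
shows that the shift $Y\otimes I_{E}$ of a solution can be completed to another
solution. The averages of the resulting sequence cluster in $H^{\infty}(E)$.
The proof uses no dilations, commutant lifting, duality of correspondences or
transfer functions. We also prove the accompanying Schwarz lemma directly.
\end{abstract}

\section{Introduction}

This note concerns the interpolation theorem that Muhly and Solel proved in
\cite[Theorem 5.3]{MS04}. They attach to a $W^{\ast}$-correspondence $E$ over a
von Neumann algebra $M$ an algebra $H^{\infty}(E)$ of operators on the Fock
space $\F(E)=M\oplus E\oplus E^{\otimes2}\oplus\cdots$. Once $M$ is represented
on a Hilbert space $H$, each $X\in H^{\infty}(E)$ has a value
$X(\eta^{\ast})\in B(H)$ at each point $\eta^{\ast}$ of an open ball of
intertwining operators. Their theorem says that equations
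$B_{i}X(\eta_{i}^{\ast})=C_{i}$, $1\leq i\leq k$, have a solution of norm at
most one exactly when a Pick matrix of maps is completely positive. For
$M=E=H=\mathbb{C}$ this is Pick's theorem. Other choices give interpolation
theorems for free semigroup algebras and quiver algebras; see \cite{BtH} for a
survey.

The proof in \cite{MS04} follows Sarason's method \cite{S67}. It passes to the
Hardy algebra of a dual correspondence, applies there the commutant lifting
theorem of \cite{MS98}, which rests on isometric dilations, and returns to
$H^{\infty}(E)$ through a duality theorem and a commutant theorem. The
refinement for subalgebras of $M$ requires a third correspondence. Good's proof
\cite{G}, which also allows weights, obtains commutant lifting from Parrott's
lemma and orthonormal bases for the tensor powers of $E$, and it again uses
duality. A different route goes through systems theory. There one factors the
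Pick kernel, extracts a system matrix, and shows that its transfer function
comes from a contraction in the algebra and takes the required values. This is
done for Schur class functions in \cite{MS08}, for a different point evaluation
in \cite{N}, and for free noncommutative functions in \cite{BMV}. The Pick
property has recently been studied for reproducing kernel correspondences in
\cite{BMS}.

Our proof needs none of these constructions. It takes place in the von Neumann
algebra $\LL(\F(E))$. Since $\F(E)=M\oplus(\F(E)\otimes E)$, this algebra has
the endomorphism $\alpha(Y)=0\oplus(Y\otimes I_{E})$, and an operator $X$ lies
in $H^{\infty}(E)$ as soon as
\[
X\alpha(I)=\alpha(X).
\]
The interpolation conditions are linear equations $b_{i}X=c_{i}$ that make sense
for every $X\in\LL(\F(E))$, and Douglas's factorization lemma turns the Pick
condition into the existence of a contractive solution $Y$. The operator
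$\alpha(Y)$ solves the same equations, except that its first column is missing.
The main observation is that \emph{the problem of supplying this column has the
same Pick matrix as the original problem}. So Douglas's lemma applies again and
gives a contractive solution $Y^{+}$ with $Y^{+}\alpha(I)=\alpha(Y)$. It
remains to repeat this step and average.

The ingredients have classical sources. Completing a contraction by one row or
column is the device that Douglas, Muhly and Pearcy \cite{DMP68} and Parrott
\cite{P78} used for commutant lifting. Arveson \cite{A75} used averaging to
turn a triangular solution of a corona equation into a Toeplitz one. The
closest precedent we know for our strategy is the work of Treil and Volberg
\cite{TV94}, who solve Nehari's problem by a fixed point argument on a set of
solutions that need not respect the shift. In our argument the fixed point
comes from the arithmetic means used to prove the Markov-Kakutani theorem. What
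we add is the use of $\alpha$, together with the invariance of the Pick matrix,
to carry out this strategy directly for an arbitrary correspondence. Because we
average, the successive solutions need not agree with one another on any
subspace, and no formula for them is required.

The next section contains the definitions and the form of Douglas's lemma that
we use. Section \ref{SecShift} introduces $\alpha$. Section \ref{SecNP} contains
the proofs of the two main results of \cite{MS04}: the Nevanlinna-Pick theorem
(Theorem \ref{NP}) and the Schwarz lemma (Theorem \ref{Schwarz}). The
preparatory results are known in one form or another, but we prove them all, so
that only the basic constructions with self-dual modules are taken for granted.

\section{Preliminaries}

We fix a von Neumann algebra $M$ and a $W^{\ast}$-correspondence $E$ over it,
that is, a self-dual right Hilbert $M$-module with a unital normal
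$\ast$-homomorphism $\varphi:M\rightarrow\LL(E)$. Self-duality means that every
bounded module map into $M$ has the form $\langle\xi,\cdot\rangle$. As in
\cite[Section 5]{MS04}, we also fix a faithful normal unital representation
$\sigma$ of $M$ on a Hilbert space $H$. (See Remark \ref{hypotheses} for weaker
hypotheses.)

Tensor products and direct sums of modules are understood to be self-dual
completions. We use the following standard facts \cite{P73,R74b,BDH88}. Tensor
products are associative and distribute over direct sums, and the elementary
tensors span a weak-$\ast$ dense subspace. For a self-dual module $F$, the
algebra $\LL(F)$ of adjointable operators is a von Neumann algebra. The maps
$Y\mapsto Y\otimes I_{E}$ and $Y\mapsto Y\otimes I_{H}$ are normal
$\ast$-homomorphisms on $\LL(F)$, and the second is faithful.

Write $\F=\F(E)=\bigoplus_{n\geq0}E^{\otimes n}$, where $E^{\otimes0}=M$, and
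let $\varphi_{\infty}$ be the left action of $M$ on $\F$. For
$\xi\in E^{\otimes n}$ put $T_{\xi}u=\xi\otimes u$, $u\in\F$; when $n=0$ this
is $\varphi_{\infty}(\xi)u$. The \emph{Hardy algebra} $H^{\infty}(E)$ is the
ultraweakly closed subalgebra of $\LL(\F)$ generated by $\varphi_{\infty}(M)$
and the $T_{\xi}$ with $\xi\in E$. It contains $T_{\xi}$ for every
$\xi\in E^{\otimes n}$, since it does so for elementary tensors and
$\xi\mapsto T_{\xi}$ is weak-$\ast$ continuous.

Let
\[
K=\F\otimes_{\sigma}H=H\oplus(E\otimes_{\sigma}H)\oplus
(E^{\otimes2}\otimes_{\sigma}H)\oplus\cdots,
\]
with inner product
$\langle u\otimes h,v\otimes g\rangle=\langle h,\sigma(\langle u,v\rangle)g\rangle$.
\emph{We identify $Y\in\LL(\F)$ with the operator $Y\otimes I_{H}$ on $K$.} We
write $\iota:H\rightarrow K$ for the inclusion of the zeroth summand and $P_{n}$
for the projection onto the $n^{th}$ summand, and we abbreviate
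$P=P_{0}=\iota\iota^{\ast}$ and $P^{\perp}=I-P$. The commutant
$\sigma(M)^{\prime}$ acts on $K$ by $\pi(a)=I_{\F}\otimes a$. For $u\in\F$ we
define $L_{u}:H\rightarrow K$ by $L_{u}h=u\otimes h$, so that
$L_{u}^{\ast}L_{v}=\sigma(\langle u,v\rangle)$ and $L_{u}a=\pi(a)L_{u}$.

Our first lemma is due to Rieffel \cite{R74,R74b}.

\begin{lemma}
\label{Rieffel}$\LL(\F)=\pi(\sigma(M)^{\prime})^{\prime}$.
\end{lemma}

\begin{proof}
Clearly $\LL(\F)$ commutes with the range of $\pi$. Suppose $W\in B(K)$ does so
too. Then $L_{u}^{\ast}W^{\ast}L_{v}\in\sigma(M)^{\prime\prime}=\sigma(M)$ for
$u,v\in\F$. For fixed $u$, the bounded module map
$v\mapsto\sigma^{-1}(L_{u}^{\ast}W^{\ast}L_{v})$ equals
$\langle Yu,\cdot\rangle$ for some element $Yu$ of $\F$. Since the ranges of the
$L_{v}$ span $K$, we get $L_{Yu}=WL_{u}$. The same construction applied to
$W^{\ast}$ yields an adjoint for $Y$. Thus $Y\in\LL(\F)$ and
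$W=Y\otimes I_{H}$.
\end{proof}

Given $k$-tuples $b=(b_{i})$ and $c=(c_{i})$ in $B(K,H)$, define
$\Pi[b,c]:M_{k}(\sigma(M)^{\prime})\rightarrow M_{k}(B(H))$ by
\[
\Pi[b,c]\big((a_{ij})\big)=
\big(b_{i}\pi(a_{ij})b_{j}^{\ast}-c_{i}\pi(a_{ij})c_{j}^{\ast}\big).
\]
To prove both parts of the interpolation theorem at once, we carry along a von
Neumann subalgebra $A$ of $M$; the first part needs only $A=\mathbb{C}1$. Let
$\LL_{A}$ be the von Neumann algebra of operators in $\LL(\F)$ that commute with
$\varphi_{\infty}(A)$. Call $f\in B(K,H)$ \emph{$A$-linear} if
$f\varphi_{\infty}(d)=\sigma(d)f$ for all $d\in A$. The following is a version
of Douglas's lemma \cite{D66}, with his proof.

\begin{lemma}
\label{Douglas}Let $b_{i},c_{i}\in B(K,H)$, $1\leq i\leq k$, be $A$-linear.
There is a contraction $Y\in\LL_{A}$ with $b_{i}Y=c_{i}$ for all $i$ if and only
if $\Pi[b,c]$ is completely positive.
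\end{lemma}

\begin{proof}
If $Y$ exists, put $f_{i}=b_{i}(I-YY^{\ast})^{1/2}$. Then $\Pi[b,c]$ is the map
$(a_{ij})\mapsto(f_{i}\pi(a_{ij})f_{j}^{\ast})$, which is completely positive.

Conversely, take $a_{ir}\in\sigma(M)^{\prime}$ and $h_{ir}\in H$, where
$1\leq i\leq k$ and $1\leq r\leq n$. Apply the $n^{th}$ ampliation of $\Pi[b,c]$
to the positive matrix $(a_{ir}^{\ast}a_{js})$ and evaluate the resulting
quadratic form at $(h_{ir})$. This gives
\[
\Big\|\sum_{i,r}\pi(a_{ir})c_{i}^{\ast}h_{ir}\Big\|^{2}\leq
\Big\|\sum_{i,r}\pi(a_{ir})b_{i}^{\ast}h_{ir}\Big\|^{2}.
\]
So there is a contraction $V$ on $K$ that sends $\pi(a)b_{i}^{\ast}h$ to
$\pi(a)c_{i}^{\ast}h$ and vanishes on $\mathfrak{M}^{\perp}$, where
$\mathfrak{M}$ is the closed span of the vectors $\pi(a)b_{i}^{\ast}h$. On both
families of vectors, $\pi(a^{\prime})$ acts by replacing $a$ with $a^{\prime}a$,
and $\varphi_{\infty}(d)$, $d\in A$, acts by replacing $h$ with $\sigma(d)h$.
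Hence $\mathfrak{M}$ reduces the $\ast$-algebras $\pi(\sigma(M)^{\prime})$ and
$\varphi_{\infty}(A)$, and $V$ commutes with both. By Lemma \ref{Rieffel},
$Y=V^{\ast}$ lies in $\LL_{A}$, and $b_{i}Y=c_{i}$.
\end{proof}

\section{The shift endomorphism\label{SecShift}}

Splitting off the \emph{last} factor of each tensor gives the decomposition
$\F=M\oplus(\F\otimes E)$.

\begin{definition}
The \emph{shift endomorphism} of $\LL(\F)$ is the normal $\ast$-endomorphism
$\alpha$ given, in this decomposition, by $\alpha(Y)=0\oplus(Y\otimes I_{E})$.
\end{definition}

We have $\alpha(I)=P^{\perp}$ and
$\alpha(\varphi_{\infty}(d))=\varphi_{\infty}(d)P^{\perp}=P^{\perp}\varphi_{\infty}(d)$
for $d\in M$. It follows that $P\in\LL_{A}$ and
$\alpha(\LL_{A})\subseteq\LL_{A}$.

The next lemma says that a bounded lower triangular Toeplitz matrix belongs to
the Hardy algebra. The proof is the usual appeal to Fej\'{e}r's theorem, which
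is also made in the proof of \cite[Theorem 3.9]{MS04}.

\begin{lemma}
\label{Toeplitz}If $X\in\LL(\F)$ and $XP^{\perp}=\alpha(X)$, then
$X\in H^{\infty}(E)$.
\end{lemma}

\begin{proof}
The hypothesis says that $X(u\otimes\xi)=(Xu)\otimes\xi$ for $u\in\F$ and
$\xi\in E$. Let $x_{n}\in E^{\otimes n}$ be the components of $X1$, where
$1\in M\subseteq\F$. By induction on $l\geq0$,
\[
X(\xi_{1}\otimes\cdots\otimes\xi_{l}\otimes h)=
\sum_{n\geq0}x_{n}\otimes\xi_{1}\otimes\cdots\otimes\xi_{l}\otimes h .
\]
Thus $P_{m}XP_{l}$ is $T_{x_{m-l}}P_{l}$ for $m\geq l$ and is zero otherwise.
So, with $U_{t}=\sum_{m}e^{imt}P_{m}$, the $n^{th}$ Fourier coefficient of the
weakly continuous function $t\mapsto U_{t}XU_{t}^{\ast}$ is $T_{x_{n}}$ for
$n\geq0$ and is zero for $n<0$. Its Fej\'{e}r means at $t=0$ are the operators
$\sum_{n<r}(1-\frac{n}{r})T_{x_{n}}\in H^{\infty}(E)$. They are bounded by
$\|X\|$ and converge to $X$ weakly, hence ultraweakly.
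\end{proof}

\section{Nevanlinna-Pick Theorem\label{SecNP}}

We begin by describing the point evaluations. Following \cite{MS04}, let
\[
E^{\sigma}=\{\eta\in B(H,E\otimes_{\sigma}H)\mid
\eta\sigma(d)=(\varphi(d)\otimes I_{H})\eta,\ d\in M\},
\]
and let $\mathbb{D}((E^{\sigma})^{\ast})$ be the set of all $\eta^{\ast}$ with
$\eta\in E^{\sigma}$ and $\|\eta\|<1$. For us this is only a set of points. For
two such points $\eta^{\ast}$ and $\zeta^{\ast}$, the formula
$\theta_{\eta,\zeta}(a)=\eta^{\ast}(I_{E}\otimes a)\zeta$ defines a map of norm
less than one on $\sigma(M)^{\prime}$. \emph{Evaluation at $\eta^{\ast}$} is the
ultraweakly continuous homomorphism $X\mapsto X(\eta^{\ast})$ from
$H^{\infty}(E)$ to $B(H)$ such that
\[
\varphi_{\infty}(d)\mapsto\sigma(d)\quad(d\in M),\qquad
T_{\xi}\mapsto\eta^{\ast}L_{\xi}\quad(\xi\in E).
\]
There is at most one such homomorphism, and Proposition \ref{Cauchy} will show
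that it exists.

Define $S_{\eta}$ on $K$ by
$S_{\eta}(u\otimes h)=u\otimes\eta h\in\F\otimes E\otimes_{\sigma}H=P^{\perp}K$.
For $a\in\sigma(M)^{\prime}$,
\[
\langle u\otimes\eta h,\pi(a)(v\otimes\zeta g)\rangle
=\langle\eta h,(\varphi(\langle u,v\rangle)\otimes a)\zeta g\rangle
=\langle u\otimes h,v\otimes\theta_{\eta,\zeta}(a)g\rangle.
\]
Taking $a=I$ and $\zeta=\eta$ shows that $S_{\eta}$ is well defined, with
$\|S_{\eta}\|\leq\|\eta\|<1$. The computation also proves the first of the
identities
\begin{equation}
S_{\eta}^{\ast}\pi(a)S_{\zeta}=\pi(\theta_{\eta,\zeta}(a)),\qquad
S_{\eta}^{\ast}\alpha(Y)=YS_{\eta}^{\ast}\quad(Y\in\LL(\F)).\label{S}
\end{equation}
The second holds because $\alpha(Y^{\ast})S_{\eta}$ and $S_{\eta}Y^{\ast}$ both
send $u\otimes h$ to $Y^{\ast}u\otimes\eta h$. Now set
\[
\Lambda_{\eta}=\sum_{n\geq0}\iota^{\ast}S_{\eta}^{\ast n}\in B(K,H).
\]
This is the adjoint of the Cauchy kernel, in the form used in \cite{N}. Since
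$S_{\eta}^{\ast}P=0$,
\begin{equation}
\Lambda_{\eta}P=\iota^{\ast},\qquad
\Lambda_{\eta}P^{\perp}=\Lambda_{\eta}S_{\eta}^{\ast}.\label{split}
\end{equation}
In particular, $\Lambda_{\eta}\iota=I_{H}$. The following proposition takes the
place of \cite[Proposition 5.1]{MS04}.

\begin{proposition}
\label{Cauchy}Let
$\eta^{\ast},\zeta^{\ast}\in\mathbb{D}((E^{\sigma})^{\ast})$. Evaluation at
$\eta^{\ast}$ exists, and for $X\in H^{\infty}(E)$ and $a\in\sigma(M)^{\prime}$,
\begin{equation}
\Lambda_{\eta}X=X(\eta^{\ast})\Lambda_{\eta},\qquad
\Lambda_{\eta}\pi(a)\Lambda_{\zeta}^{\ast}=(id-\theta_{\eta,\zeta})^{-1}(a).
\label{kernel}
\end{equation}
\end{proposition}

\begin{proof}
Since $S_{\eta}^{\ast}(u\otimes\xi\otimes h)=u\otimes\eta^{\ast}L_{\xi}h$ for
$\xi\in E$, we have
\[
\Lambda_{\eta}(\xi_{1}\otimes\cdots\otimes\xi_{n}\otimes h)
=(\eta^{\ast}L_{\xi_{1}})\cdots(\eta^{\ast}L_{\xi_{n}})h.
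\]
Hence $\Lambda_{\eta}T_{\xi}=\eta^{\ast}L_{\xi}\Lambda_{\eta}$ and
$\Lambda_{\eta}\varphi_{\infty}(d)=\sigma(d)\Lambda_{\eta}$. The operators $X$
with $\Lambda_{\eta}X=(\Lambda_{\eta}X\iota)\Lambda_{\eta}$ form an ultraweakly
closed algebra on which $X\mapsto\Lambda_{\eta}X\iota$ is an ultraweakly
continuous homomorphism. We have just seen that this algebra contains the
generators of $H^{\infty}(E)$ and that the homomorphism takes the prescribed
values on them. This proves existence and the first formula.

For the second, write $\pi(a)=P\pi(a)P+P^{\perp}\pi(a)P^{\perp}$. By
(\ref{split}) and (\ref{S}),
\[
\Lambda_{\eta}\pi(a)\Lambda_{\zeta}^{\ast}
=a+\Lambda_{\eta}\pi(\theta_{\eta,\zeta}(a))\Lambda_{\zeta}^{\ast}.
\]
That is,
$\Lambda_{\eta}\pi((id-\theta_{\eta,\zeta})(a))\Lambda_{\zeta}^{\ast}=a$ for all
$a$, as required.
\end{proof}

We can now prove the interpolation theorem.

\begin{theorem}[Muhly and Solel]
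\label{NP}Let
$\eta_{1}^{\ast},\ldots,\eta_{k}^{\ast}\in\mathbb{D}((E^{\sigma})^{\ast})$ and
let $B_{i},C_{i}\in B(H)$, $1\leq i\leq k$. The equations
\begin{equation}
B_{i}X(\eta_{i}^{\ast})=C_{i},\qquad1\leq i\leq k,\label{interp}
\end{equation}
have a solution $X\in H^{\infty}(E)$ with $\|X\|\leq1$ if and only if the map
from $M_{k}(\sigma(M)^{\prime})$ to $M_{k}(B(H))$ given by
\begin{equation}
(a_{ij})\mapsto
\big(B_{i}\,t_{ij}(a_{ij})B_{j}^{\ast}-C_{i}\,t_{ij}(a_{ij})C_{j}^{\ast}\big),
\qquad t_{ij}=(id-\theta_{\eta_{i},\eta_{j}})^{-1},\label{Pick}
\end{equation}
is completely positive. If, in addition, all the $B_{i}$ and $C_{i}$ belong to
$\sigma(N)\vee\sigma(M)^{\prime}$ for a von Neumann subalgebra $N$ of $M$, then
$X$ may be chosen to commute with $\varphi_{\infty}(M\cap N^{\prime})$.
\end{theorem}

In the preprint of \cite{MS04}, the last algebra is printed with a further
prime. The assertion proved and applied there is the one above, namely
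$X\in\varphi_{\infty}(M\cap N^{\prime})^{\prime}$.

\begin{remark}
\upshape It may help to keep the case $M=E=H=\mathbb{C}$ in mind. Then
$K=\ell^{2}(\mathbb{Z}_{+})$, and for $\eta^{\ast}=z$ the operator
$\Lambda_{\eta}$ is the row $(1,z,z^{2},\ldots)$. To solve $f(z_{i})=w_{i}$, we
start from any contractive matrix $Y$ that has the rows
$(1,z_{i},z_{i}^{2},\ldots)$ as left eigenvectors with eigenvalues $w_{i}$. We
then find another such matrix of the form
\[
Y^{+}=\begin{pmatrix}\ast&0\\ \ast&Y\end{pmatrix},
\]
in which only the first column is new. Repetition makes the matrices lower
triangular in the limit, and averaging makes them constant along the diagonals.
\end{remark}

\begin{proof}[Proof of Theorem \ref{NP}]
Take $A=\mathbb{C}1$ for the first assertion and $A=M\cap N^{\prime}$ for the
second. In either case the $B_{i}$ and $C_{i}$ commute with $\sigma(A)$, so the
operators
\[
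b_{i}=B_{i}\Lambda_{\eta_{i}},\qquad c_{i}=C_{i}\Lambda_{\eta_{i}}
\]
are $A$-linear. By (\ref{kernel}), the map (\ref{Pick}) is $\Pi[b,c]$. Also, for
$X\in H^{\infty}(E)$ we have
$b_{i}X=B_{i}X(\eta_{i}^{\ast})\Lambda_{\eta_{i}}$. Since
$\Lambda_{\eta_{i}}\iota=I_{H}$, the equations (\ref{interp}) are equivalent to
$b_{i}X=c_{i}$, $1\leq i\leq k$. The necessity of complete positivity now
follows from Lemma \ref{Douglas}, with $A=\mathbb{C}1$.

Suppose, conversely, that $\Pi[b,c]$ is completely positive. The set
\[
\mathcal{C}=\{Y\in\LL_{A}\mid\|Y\|\leq1\text{ and }b_{i}Y=c_{i}
\text{ for all }i\}
\]
is convex and ultraweakly compact, and it is nonempty by Lemma \ref{Douglas}. We
must show that it meets $H^{\infty}(E)$. We claim that
\begin{equation}
\text{for each }Y\in\mathcal{C}\text{ there is }Y^{+}\in\mathcal{C}
\text{ with }Y^{+}P^{\perp}=\alpha(Y).\label{step}
\end{equation}

Put $Z=\alpha(Y)$ and $\Delta=(I-ZZ^{\ast})^{1/2}$. Both lie in $\LL_{A}$, and
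$Z=P^{\perp}ZP^{\perp}$. By (\ref{split}) and (\ref{S}),
\[
b_{i}Z=b_{i}S_{\eta_{i}}^{\ast}\alpha(Y)=b_{i}YS_{\eta_{i}}^{\ast}
=c_{i}S_{\eta_{i}}^{\ast}=c_{i}P^{\perp}.
\]
Since $\pi(a)$ commutes with $\Delta$, $Z$ and $P$, it follows that
\begin{multline*}
(b_{i}\Delta)\pi(a)(b_{j}\Delta)^{\ast}-(c_{i}P)\pi(a)(c_{j}P)^{\ast}\\
=b_{i}\pi(a)b_{j}^{\ast}-c_{i}P^{\perp}\pi(a)c_{j}^{\ast}
-c_{i}P\pi(a)c_{j}^{\ast}
=b_{i}\pi(a)b_{j}^{\ast}-c_{i}\pi(a)c_{j}^{\ast}.
\end{multline*}
In other words, $\Pi[b\Delta,cP]=\Pi[b,c]$. The operators $b_{i}\Delta$ and
$c_{i}P$ are $A$-linear, so Lemma \ref{Douglas} gives a contraction
$W\in\LL_{A}$ with $b_{i}\Delta W=c_{i}P$ for all $i$. Set
\[
Y^{+}=Z+\Delta WP\in\LL_{A}.
\]
Then $Y^{+}P^{\perp}=Z$ and $b_{i}Y^{+}=c_{i}P^{\perp}+c_{i}P=c_{i}$. Because
$ZP=0$,
\[
Y^{+}(Y^{+})^{\ast}=ZZ^{\ast}+\Delta WPW^{\ast}\Delta
\leq ZZ^{\ast}+\Delta^{2}=I.
\]
This proves (\ref{step}).

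Now choose $Y_{0}\in\mathcal{C}$, let $Y_{m+1}=Y_{m}^{+}$, and put
$X_{n}=\frac{1}{n}(Y_{0}+\cdots+Y_{n-1})\in\mathcal{C}$. Then
\[
\alpha(X_{n})-X_{n}P^{\perp}=\frac{1}{n}(Y_{n}-Y_{0})P^{\perp}
\]
has norm at most $2/n$. Let $X\in\mathcal{C}$ be an ultraweak cluster point of
$\{X_{n}\}$. Since $\alpha$ is normal, $\alpha(X)=XP^{\perp}$. By Lemma
\ref{Toeplitz}, $X\in H^{\infty}(E)$, and both assertions are proved.
\end{proof}

The Schwarz lemma \cite[Theorem 5.6]{MS04} was originally deduced from the
two-point case of Theorem \ref{NP} by an analysis of $2\times2$ matrices of
maps. It can be read off from (\ref{kernel}) instead. We write
$\theta=\theta_{\eta,\eta}$. In the notation of \cite{MS04}, $\theta(a)$ is
$\langle\eta,a\cdot\eta\rangle$ and $\theta^{n}(I)$ is
$\langle\eta^{\otimes n},\eta^{\otimes n}\rangle$.

\begin{theorem}[Muhly and Solel]
\label{Schwarz}Let $X\in H^{\infty}(E)$ be a contraction with $X(0)=0$, and let
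$\eta^{\ast}\in\mathbb{D}((E^{\sigma})^{\ast})$. If $a\in\sigma(M)^{\prime}$ is
positive and $\theta(a)\leq a$, then
\[
X(\eta^{\ast})\,a\,X(\eta^{\ast})^{\ast}\leq\theta(a).
\]
In particular,
$X(\eta^{\ast})\theta^{n}(I)X(\eta^{\ast})^{\ast}\leq\theta^{n+1}(I)$ for all
$n\geq0$, and $X(\eta^{\ast})X(\eta^{\ast})^{\ast}\leq\eta^{\ast}\eta$.
\end{theorem}

\begin{proof}
Since $\Lambda_{0}=\iota^{\ast}$, we have $\iota^{\ast}X=X(0)\iota^{\ast}=0$,
and so $XX^{\ast}\leq P^{\perp}$. Put $e=a-\theta(a)$. The operator $\pi(e)$ is
positive and commutes with $X$ and $P$. Therefore, by (\ref{kernel}) and
(\ref{split}),
\[
X(\eta^{\ast})aX(\eta^{\ast})^{\ast}
=\Lambda_{\eta}X\pi(e)X^{\ast}\Lambda_{\eta}^{\ast}
\leq\Lambda_{\eta}P^{\perp}\pi(e)\Lambda_{\eta}^{\ast}=a-e=\theta(a).
\]
As $\theta$ is a positive map and $\theta(I)=\eta^{\ast}\eta\leq I$, each
$a=\theta^{n}(I)$ satisfies the hypothesis.
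\end{proof}

\begin{remark}
\label{hypotheses}\upshape We close by noting that the standing hypotheses of
Theorem \ref{NP} can be relaxed.

\begin{enumerate}
\item The representation $\sigma$ need not be faithful. Let
$\ker\sigma=(1-z)M$, with $z$ a central projection. Right multiplication by $z$
is a central projection of $\LL(\F)$. The proof of Lemma \ref{Rieffel}, with
$\sigma^{-1}$ taking values in $zM$, shows that $Y\mapsto Y\otimes I_{H}$ maps
the corresponding direct summand isomorphically onto
$\pi(\sigma(M)^{\prime})^{\prime}$. Choosing $Y$ in this summand proves Lemma
\ref{Douglas}, with $b_{i}Y$ read as $b_{i}(Y\otimes I_{H})$. The statement of
Lemma \ref{Toeplitz} does not involve $\sigma$, and the rest of the argument is
unchanged.

\item The left action $\varphi$ need not be unital. In general
$\F\otimes E=\varphi(1)E\oplus E^{\otimes2}\oplus\cdots$ is a direct summand of
$\F$. Let $\alpha(Y)$ be $Y\otimes I_{E}$ on this summand and zero on its
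complement, and put $P=I-\alpha(I)$. Equations (\ref{S})--(\ref{kernel}) still
hold, and we obtain $X\in\mathcal{C}$ with $XP^{\perp}=\alpha(X)$ as before. The
operator $X\varphi_{\infty}(1)$ also lies in $\mathcal{C}$, and it satisfies the
displayed formula in the proof of Lemma \ref{Toeplitz}. So it belongs to
$H^{\infty}(E)$.

\item The condition $\|\eta_{i}\|<1$ served only to make the series
$\sum_{n}S_{\eta_{i}}^{n}$ and $\sum_{n}\theta_{\eta_{i},\eta_{j}}^{n}$ converge
in norm. If some tensor power of $E$ vanishes, these sums are finite. The proof
then covers points of norm one, as is needed for the application to nest
algebras in \cite[Section 6]{MS04}.
\end{enumerate}
\end{remark}

\end{document}
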